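\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sO}{\mathsf O}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sC}{\mathsf C}
\newcommand{\run}[1]{\,[\text{#1}]\,}

\title{Knotted Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cycle diagram of a derangement can be read as a link diagram. Cornwell and McNew showed that the cycles giving the unknot are counted by the Schr\"oder numbers. We count the derangements giving any prescribed knot or link. The generating function always lies in the same quadratic field. For a link that occurs, the count is asymptotic to $c\,n^{\alpha}(3+2\sqrt2)^n$, where $\alpha$ is read off from the prime decomposition. For knots we give an exact formula, and the constant $c$ factors over the prime summands. We also show that diagonal knots need not be positive braid knots, which answers a question of Vance and Kubota.
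\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma$ be a derangement of $[n]=\{1,\dots,n\}$. Its \emph{cycle diagram} is drawn by moving, for every $i$, vertically from $(i,i)$ to $(i,\sigma(i))$ and then horizontally to $(\sigma(i),\sigma(i))$. When vertical segments pass over horizontal ones, the picture represents an oriented link $L(\sigma)$ with one component for each cycle of $\sigma$. For example, in one line notation, $21$ gives the unknot, $3412$ a Hopf link, and $34512$ the left-handed trefoil.

Write $a_n(L)$ for the number of derangements of length $n$ with $L(\sigma)=L$, and say that $L$ \emph{occurs} if some $a_n(L)$ is positive. Cornwell and McNew \cite{CM1} introduced this construction and raised two questions.
\begin{enumerate}
\item Which links occur?
\item What is $a_n(L)$?
\end{enumerate}
Their main theorem answers (2) for the unknot. The count is the Schr\"oder number $S_{n-1}$, where
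\[S(x)=\sum_{n\ge1}S_nx^n=\tfrac12\bigl(1-x-\sqrt{1-6x+x^2}\bigr).\]
They also treated unlinks. To our knowledge no other link has been enumerated. Our main result covers every knot.

For a prime link $J$, let $P_J(t)=\sum t^{n-1}$, summed over the derangements $\sigma$ of all lengths $n$ such that $L(\sigma)=J$ and $\sigma(i)\not\equiv i\pm1\pmod n$ for all $i$.

\begin{theorem}\label{thm:knots}
Each $P_J$ is a rational function with no poles other than $\pm1$. Let $K$ be the connected sum of $m_i$ copies of $K_i$ for $1\le i\le r$, where the $K_i$ are distinct prime knots, and put $p=m_1+\dots+m_r$. Then for all $n\ge2$,
\begin{equation}\label{eq:exact}
a_n(K)=\frac{(n+p-2)!}{(n-1)!}\,[t^{n+p-2}]\left(\frac{1+t}{1-t}\right)^{n+p-1}\prod_{i=1}^r\frac{P_{K_i}(t)^{m_i}}{m_i!}.
\end{equation}
If $K$ occurs, then as $n\to\infty$,
\begin{equation}\label{eq:asym}
a_n(K)\sim S_{n-1}\prod_{i=1}^r\frac{(\lambda_{K_i}n)^{m_i}}{m_i!},\qquad \lambda_J=(3+2\sqrt2)\,P_J(\sqrt2-1).
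\end{equation}
\end{theorem}

The case $p=0$ is the theorem of Cornwell and McNew. For a prime knot of genus $g$, the function $P_J$ is an explicit finite sum indexed by certain diagrams of $J$ of length at most $8g+2$. For the left-handed trefoil we find $P_J=2t^4(1+t^2-t^3)/(1-t)^3$, so the trefoil cycles of lengths $5,6,7,\dots$ number $2,30,294,2392,17568,\dots$.

For links the exponent depends on how the prime factors are assembled. Every link is a split union of nonsplit links, which we call its \emph{pieces}. A component of a piece is a \emph{junction} if the piece is a connected sum, along that component, of two links other than the unknot. Let $k(L)$ be the number of pieces and $p(L)$ the total number of their prime factors. Let $j(L)$ be the sum of $\max(1,\#\text{junctions})$ over the pieces other than unknots, with $j(L)=1$ for an unlink.

\begin{theorem}\label{thm:links}
For every link $L$, the series $A_L(x)=\sum_n a_n(L)x^n$ belongs to the field $\mathbb Q(x,\sqrt{1-6x+x^2})$. If $L$ occurs, there is a constant $c_L>0$ with
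\[a_n(L)\sim c_L\,n^{\,k(L)+p(L)-2-j(L)/2}\,(3+2\sqrt2)^n.\]
\end{theorem}

For instance, a chain of four rings and a ring carrying three others are both sums of three Hopf links, but their exponents are $1$ and $3/2$.

The closest earlier work concerns the topology of $L(\sigma)$. Woo \cite{Woo} identified the permutations giving unlinks with those attaining equality in the Diaconis--Graham inequality, and Berman and Tenner \cite{BT} put the cycles among them in bijection with separable permutations. Cornwell and McNew \cite{CM2} computed the Euler characteristic of $L(\sigma)$ and determined when it is split. The mirror images of the links $L(\sigma)$ are the positroid links of Galashin and Lam \cite{GL}, and in the case of knots they are the \emph{diagonal knots} of \cite{AJMV}. Kubota \cite{Kub} detected the prime factors of a diagonal knot by grid homology and proved that they are again diagonal.

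Formula \eqref{eq:asym} has the form predicted for knotted lattice polygons, where each prime factor is conjectured to contribute one power of $n$ and its own constant \cite{OTJW,BOS}. Beaton et al.\ \cite{Beaton} proved that prediction, up to constant factors, for polygons in a narrow tube.

We do not obtain a topological description of the links in question (1). We reduce it to a finite check for each link, and we rule out the answer that had been proposed. Following a suggestion of Vance, Kubota asked whether the diagonal knots are exactly the positive braid knots \cite[Question 1.3]{Kub}.

\begin{theorem}\label{thm:which}
\begin{enumerate}
\item[(a)] A link occurs if and only if all its prime factors do. A prime link of Euler characteristic $1-b$ that occurs does so in some length $n\le4b+2$.
\item[(b)] Infinitely many diagonal knots are not closures of positive braids.
\item[(c)] There is a positive braid link whose mirror image does not occur.
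\end{enumerate}
\end{theorem}

Section \ref{sec:background} collects the topology we need. In Section \ref{sec:subst} we build every nonsplit example from \emph{simple} permutations by substitution. In Section \ref{sec:simple} we show that simple permutations give prime links, and that those giving a fixed link form finitely many families. Theorems \ref{thm:knots}, \ref{thm:links} and \ref{thm:which}(a) are proved in Section \ref{sec:count}. Section \ref{sec:further} treats the trefoil, fixed genus and the Diaconis--Graham inequality, and completes the proof of Theorem \ref{thm:which}.

\section{Knots and Links}\label{sec:background}

Links are oriented and taken up to isotopy. A nonsplit link other than the unknot is \emph{prime} if, whenever it is written as a connected sum, one summand is the unknot. Every nonsplit link is a connected sum of prime links, and the multiset of factors is unique \cite{Sch,Has}. A knot is determined by its factors. For a link one must also specify the components along which the sums are formed.

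For nonsplit $L$, put $b(L)=1-\chi(L)$, where $\chi(L)$ is the largest Euler characteristic of a Seifert surface. This number is additive under connected sum, and is twice the genus for a knot.

Call a derangement \emph{connected} if it maps no nonempty proper interval of $[n]$ to itself. We use the following results.

\begin{prop}[\cite{CM1,CM2}]\label{prop:known}
All crossings in a cycle diagram are negative. Conjugating $\sigma$ by the rotation $i\mapsto i+1\pmod n$ does not change $L(\sigma)$. The link $L(\sigma)$ is nonsplit if and only if $\sigma$ is connected. In that case $b(L(\sigma))=c-s+1$, where the diagram has $c$ crossings and $s$ Seifert circles.
\end{prop}

A connected diagram is \emph{prime} if no simple closed curve meeting it transversally in two points has crossings on both sides.

\begin{theorem}[Ozawa {\cite[Theorem 1.4]{Oz}}]\label{thm:ozawa}
A nontrivial link with a connected prime diagram in which all crossings have the same sign is prime.
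\end{theorem}

Junctions can be seen in any prime decomposition.

\begin{lemma}\label{lem:junction}
Write a nonsplit link $L$ as a connected sum of prime links. A component $M$ is a junction if and only if at least two of the factors contribute to it.
\end{lemma}

\begin{proof}
If two factors contribute, a summing sphere between them shows that $M$ is a junction. Suppose only the factor $J$ contributes. Then there are disjoint balls $B_i$ missing $M$, with $\partial B_i$ meeting $L$ in two points of a component $M_i$, such that replacing each $L\cap B_i$ by an unknotted arc gives $J$. Let $\Sigma$ be a sphere meeting $L$ in two points of $M$, transverse to the $\partial B_i$.

A circle of $\Sigma\cap\partial B_i$ has linking number zero with $M$, so it bounds a disk in $\Sigma\setminus L$. Take an innermost such disk. Its boundary has linking number zero with $M_i$, so it also bounds a disk in $\partial B_i\setminus L$. Since $L$ is nonsplit, the two disks bound a ball missing $L$, and an isotopy across this ball reduces the number of circles. We may therefore assume that $\Sigma$ misses every $B_i$.

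Since $J$ is prime, one side of $\Sigma$ meets $J$ only in an unknotted arc of $M$. That side contains no $B_i$, so it meets $L$ in the same arc. Hence $M$ is not a junction.
\end{proof}

\section{Substitution}\label{sec:subst}

For $I\subseteq[n]$, let $\kappa(I)$ be the number of arrows $i\to\sigma(i)$ that leave $I$. Equally many enter $I$, so $2\kappa$ is the cut function of a graph. Thus $\kappa(I)=\kappa([n]\setminus I)$, and
\begin{equation}\label{eq:submod}
\kappa(I\cap J)+\kappa(I\cup J)\le\kappa(I)+\kappa(J),\qquad
\kappa(I\setminus J)+\kappa(J\setminus I)\le\kappa(I)+\kappa(J).
\end{equation}
We call $n$ the \emph{root}, and give $\sigma$ the weight $x^{n-1}$. Note that $\sigma$ is connected exactly when $\kappa(I)\ge1$ for all nonempty intervals $I\subseteq[n-1]$.

\begin{definition}
A \textbf{block} of a connected $\sigma$ is an interval $I\subseteq[n-1]$ with $\kappa(I)=1$. We say that $\sigma$ is \textbf{simple} if $n\ge4$ and its only blocks are the singletons and $[n-1]$. Equivalently, $n\ge 4$ and $\kappa(I)\ge2$ for every cyclic interval $I$ with $2\le|I|\le n-2$.
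\end{definition}

Two blocks \emph{overlap} if they intersect and neither contains the other. By \eqref{eq:submod}, their union, their intersection and both differences are then blocks.

Given derangements $\alpha$ of length $k+1$ and $\beta_1,\dots,\beta_k$, define $\alpha[\beta_1,\dots,\beta_k]$ as follows. Replace the point $i$ of $\alpha$ by an interval $I_i$, which is a copy of the non-root points of $\beta_i$ with the arrows among them. The arrow of $\alpha$ into $i$ now ends at the point that follows the root in $\beta_i$. The arrow out of $i$ now starts at the point that precedes the root. Substituting $21$ changes nothing, and substitution is associative. Every partition of $[n-1]$ into blocks comes from a unique substitution.

\begin{lemma}\label{lem:sum}
The permutation $\sigma=\alpha[\beta_1,\dots,\beta_k]$ is connected if and only if $\alpha$ and all the $\beta_i$ are. Its link is the connected sum of $L(\alpha)$ and the $L(\beta_i)$, where the component of $L(\beta_i)$ through the root is joined to the component of $L(\alpha)$ through $i$.
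\end{lemma}

\begin{proof}
On subsets of $I_i$ the function $\kappa$ agrees with that of $\beta_i$, and on unions of the $I_i$ it agrees with that of $\alpha$. This gives one implication. For the other, let $I\subseteq[n-1]$ be a nonempty interval with $\kappa(I)=0$. It is neither contained in one $I_i$ nor a union of several, so it cuts some $I_i$ into two nonempty intervals $X$ and $Y$ with no arrows between them. Then $\kappa(X)+\kappa(Y)=\kappa(I_i)=1$, contrary to the connectedness of $\beta_i$.

Exactly two segments of the diagram cross the boundary of the square around $I_i\times I_i$: the vertical segment of the arrow leaving $I_i$ and the horizontal segment of the arrow entering it. So the square exhibits a connected sum. Shrinking all these squares leaves the diagram of $\alpha$. The summand inside the square consists of the arrows within $I_i$, closed up by an arc that first passes over everything it meets and then under everything it meets. The link type does not depend on the route of such an arc, and the diagram of $\beta_i$ is one choice of route.
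\end{proof}

If a cycle is written as the list $\sigma(n),\sigma^2(n),\dots,\sigma^{n-1}(n)$, these are the usual notions of block, simplicity and substitution. The next two statements adapt the decomposition of Albert and Atkinson \cite{AA} to permutations with several cycles. Compare also the 2-sum decomposition of positroids \cite{QR}.

Put $\beta_1\oplus\beta_2=231[\beta_1,\beta_2]$ and $\beta_1\ominus\beta_2=312[\beta_1,\beta_2]$, and call these \emph{linear}, of positive and negative sign respectively. We say that $\alpha[\beta_1,\dots,\beta_k]$ has \emph{simple type} if $\alpha$ is simple.

\begin{lemma}\label{lem:decomp}
A connected $\sigma\ne21$ has exactly one expression of the following kinds, with connected $\beta_i$:
\begin{enumerate}
\item $\alpha[\beta_1,\dots,\beta_k]$ with $\alpha$ simple;
\item $\beta_1\oplus\beta_2$ or $\beta_1\ominus\beta_2$, where $\beta_1$ is not linear of the same sign.
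\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $\sigma$ is linear exactly when $[n-1]$ splits into two blocks. If it does not, two maximal proper blocks $I,J$ cannot overlap, since $I$ and $J\setminus I$ would be such a splitting. The maximal proper blocks therefore partition $[n-1]$ into at least three parts, and give an expression (1).

Conversely, take an expression (1), and suppose a proper block $J$ lies in no $I_i$. Adjoining the $I_i$ that overlap $J$ gives a block of $\alpha$ with at least two points, so $J$ meets every $I_i$. By symmetry assume that $J$ does not contain $I_1$. Then $(J\cup I_k)\setminus I_1=I_2\cup\dots\cup I_k$ is a block, which is impossible as $k\ge3$. So the $I_i$ are the maximal proper blocks. Hence (1) is unique, and $\sigma$ is not linear.

Suppose $\sigma$ has two splittings, with first blocks $I\subsetneq I'$. Then $I$, $I'\setminus I$ and $[n-1]\setminus I'$ are blocks. Collapsing them gives a connected permutation of length 4 with blocks $\{1,2\}$ and $\{2,3\}$, which must be $2341$ or $4123$. So both splittings have the same sign, and the $\beta_1$ belonging to $I'$ is linear of that sign. Finally $\oplus$ and $\ominus$ are each associative, so the condition in (2) holds exactly for the splitting with the shortest first block.
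\end{proof}

Apply (2) repeatedly, until only copies of $21$ and permutations of simple type remain. Call $\sigma$ \emph{separable} if only copies of $21$ remain. A separable permutation is a cycle, and is unknotted by Lemma \ref{lem:sum}.

\begin{prop}\label{prop:tree}
Separable permutations have generating function $S(x)$. Every connected $\sigma$ is uniquely $\gamma[\beta_1,\dots,\beta_m]$, where $\gamma$ is separable and each $\beta_i$ is $21$ or has simple type.
\end{prop}

\begin{proof}
Let $F$ count separable permutations, and let $G$ count those that are linear of a given sign. Lemma \ref{lem:decomp} gives $G=(F-G)F$ and $F=x+2G$. Hence $x=F(1-F)/(1+F)$, and $F=S$.

The repeated splitting produces an expression of the required form. In any such expression, $\gamma[\beta_1,\dots,\beta_m]$ is linear of a given sign exactly when $\gamma$ is. By induction its repeated splitting therefore follows that of $\gamma$ and stops at the $\beta_i$. This proves uniqueness.
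\end{proof}

\section{Simple Permutations}\label{sec:simple}

\subsection{Words} We use a standard encoding of permutations by labelled Motzkin paths (see \cite{Biane}). Call the arrow $i\to\sigma(i)$ an \emph{upper arc} if $\sigma(i)>i$ and a \emph{lower arc} otherwise. An arc is \emph{opened} at its smaller end and \emph{closed} at its larger end. Just after position $q$, there are $h_q=\kappa([q])$ open arcs on each side. On each side, number them from oldest to youngest, and call this number the \emph{level}. Record one letter at each position:
\begin{itemize}
\item $\sO$, if an upper and a lower arc are opened;
\item $\sU_i$, if an upper arc with $i$ younger open upper arcs is closed, and a new upper arc is then opened;
\item $\sL_j$, if the same happens on the lower side, with $j$ younger arcs;
\item $\sC_{ij}$, if an upper and a lower arc are closed, with $i$ and $j$ younger open arcs on their respective sides.
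\end{itemize}
Derangements correspond bijectively to the words in which the letters $\sO$ and $\sC$ are balanced like parentheses and each subscript at position $q$ is less than $h_{q-1}$.

The closing segment of an arc crosses precisely the younger open arcs on its side, from oldest to youngest. So the diagram can be drawn from left to right, with strands at levels $1,\dots,h$ on each side of an axis and level 1 outermost. A closing arc moves inward across all higher levels. It then either continues at the innermost level or is joined to the closing arc on the other side.

Smoothing the crossings keeps each strand at its level. There is thus one Seifert circle for each matched pair $\sO,\sC$. It has an upper and a lower \emph{half}, and its \emph{span} is the interval between the two letters, inclusive. A circle at level $a>1$ is a \emph{child} of the circle at level $a-1$ surrounding it, and every crossing joins a child to its parent. For a circle $\Gamma$, call its crossings with its own parent \emph{outer}. The description above gives the following rule.
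\begin{itemize}
\item[$(*)$] An outer crossing of $\Gamma$ within the span of a child $E$ is immediately followed, on the same half of $\Gamma$, by a crossing with $E$.
\end{itemize}

The letters $\sU_0$ and $\sL_0$ are \emph{idle}: deleting one does not change the diagram, up to planar isotopy.

Finally, call an arc \emph{old} for the interval $[q,q']$ if it is open just before $q$. Counting arcs with exactly one end in the interval gives
\begin{equation}\label{eq:old}
\kappa([q,q'])=\#\{\text{old arcs closed in }[q,q']\}+h_{q'}-h_{q-1}.
\end{equation}

\subsection{Primeness}

\begin{prop}\label{prop:prime}
If $\sigma$ is simple, then $L(\sigma)$ is prime. With $b=b(L(\sigma))$, we have $b\ge1$, and the diagram has at most $b+1$ Seifert circles and at most $2b$ crossings.
\end{prop}

Fix a simple $\sigma$. Since $h_q\ge2$ for $2\le q\le n-2$, there is one circle at level 1 and one at level 2. Every circle above level 1 has its span in $[2,n-1]$. In the next two lemmas, $\Gamma$ is a circle of level $a$ and span $[\ell,r]$, and $E$ is a child of $\Gamma$ with span $[\ell',r']$. Thus $h_{\ell'-1}=h_{r'}=a$.

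\begin{lemma}\label{lem:two}
Either $E$ has crossings with both halves of $\Gamma$, or an outer crossing of $\Gamma$ lies between two crossings with $E$ on the same half. In particular $E$ has at least two crossings with $\Gamma$, and the circle at level 1 has a crossing on each half.
\end{lemma}

\begin{proof}
By \eqref{eq:old} and simplicity, at least two old arcs are closed in $[\ell',r']$. On either side, the first old arc to be closed has level at most $a$, and creates the first crossing of $E$ with that half of $\Gamma$. The remaining old arcs on that side then have level at most $a-1$. Closing one of them creates an outer crossing of $\Gamma$, followed by another crossing with $E$.
\end{proof}

The crossings with $E$ divide $\Gamma$ into arcs, which we call \emph{gaps}.

\begin{lemma}\label{lem:gaps}
If $a>1$, the outer crossings of $\Gamma$ do not all lie in one gap.
\end{lemma}

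\begin{proof}
Suppose they all lie in the gap $G$. There are at least two of them, by Lemma \ref{lem:two} applied to $\Gamma$ and its parent. By $(*)$, a gap contained in one half of $\Gamma$ holds at most one, so $G$ is not such a gap. Lemma \ref{lem:two} now shows that $E$ meets both halves. Thus $G$ is the gap at the right end of $\Gamma$ or the gap at the left end.

In the first case, $(*)$ shows that $\Gamma$ has no outer crossing in $[\ell,r']$. No old arc is closed in this interval, so $\kappa([\ell,r'])=1$ by \eqref{eq:old}. This contradicts simplicity.

In the second case, apply \eqref{eq:old} to $[\ell',r]$. Since $h_r=a-1$ and $\kappa([\ell',r])\ge2$, at least three old arcs are closed there, and two of them are on the same side. The first old arc closed on that side creates the first crossing of $E$ with that half. The second has level at most $a-1$, so it creates an outer crossing further to the right. That crossing is not in $G$, a contradiction.
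\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prime}]
By Lemma \ref{lem:two} the diagram is connected and $c\ge2(s-1)\ge2$. Since $b=c-s+1$, we obtain $1\le s-1\le b$ and $c\le2b$. In particular the link is nonsplit and is not the unknot.

Suppose a simple closed curve meets the diagram in two points and has crossings on both sides. The two points lie on one Seifert circle $\Gamma$ and cut it into two arcs. Every other circle lies on one side of the curve, so all its crossings with $\Gamma$ lie on one of the arcs. Both arcs contain crossings, because the diagram is connected.

The circle at level 1 has only one neighbour, so $\Gamma$ has a parent. One arc then contains all outer crossings of $\Gamma$, and the other contains all its crossings with some child. This contradicts Lemma \ref{lem:gaps}. So the diagram is prime, and Theorem \ref{thm:ozawa} applies.
\end{proof}

\subsection{Skeletons} Call an arrow \emph{short} if its ends are adjacent modulo $n$.

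\begin{lemma}\label{lem:short}
A derangement is simple if and only if its link is prime and it has no short arrow.
\end{lemma}

\begin{proof}
The ends of a short arrow form a cyclic interval with $\kappa\le1$. Together with Proposition \ref{prop:prime}, this proves one direction.

Conversely, suppose $L(\sigma)$ is prime and $\sigma$ has no short arrow. Then $\sigma$ is connected. By Lemma \ref{lem:sum} and Proposition \ref{prop:prime}, exactly one simple permutation appears when Lemma \ref{lem:decomp} is iterated. A separable permutation other than $21$ has a block of size two, and such a block contains a short arrow. So every separable $\beta_i$ in the decomposition of $\sigma$ is $21$. If $\sigma$ were linear, one of its two parts would be $21$, and an arrow would join $n$ to $1$ or to $n-1$. Hence $\sigma=\alpha[21,\dots,21]=\alpha$ is simple.
\end{proof}

No arrow joins $1$ and $n$ when the circle through $1$ has a crossing on each half, since both arcs opened at $1$ are then closed before $n$. The other short arrows are absent exactly when the word obeys the following rule.
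\begin{itemize}
\item[$(\dagger)$] Neither $\sO$ nor $\sU_i$ is immediately followed by $\sU_0$ or by any $\sC_{0j}$. Neither $\sO$ nor $\sL_j$ is immediately followed by $\sL_0$ or by any $\sC_{i0}$.
\end{itemize}

A \emph{marked} permutation has a chosen set of non-root points. Its \emph{skeleton} is its word, with the marks recorded and the unmarked idle letters deleted. The skeleton determines the link, together with the components through the root and through each marked point.

\begin{prop}\label{prop:rational}
A simple permutation with $m$ marks and $b(L(\sigma))=b$ has a skeleton of length at most $4b+2+m$. Fix such a skeleton, and let $Q(t)$ count the marked simple permutations having it, by their number of unmarked non-root points. Then $Q(t)$ is a polynomial divided by a power of $1-t^2$.
\end{prop}

\begin{proof}
There are $2s\le2b+2$ letters $\sO$ and $\sC$. Each other unmarked letter of the skeleton creates one of the at most $2b$ crossings. This gives the bound.

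All words with the given skeleton have the same prime link, and have crossings on both halves of the circle at level 1. By Lemma \ref{lem:short}, they are simple exactly when they obey $(\dagger)$. So we may fill the spaces between consecutive letters of the skeleton independently with runs of idle letters. A run must alternate between $\sU_0$ and $\sL_0$, and whether a nonempty alternating run is allowed depends only on its first and last letters. Each space therefore contributes a polynomial divided by $1-t^2$.
\end{proof}

By Lemma \ref{lem:short}, $P_J$ counts the simple permutations with link $J$. It is the sum of the functions $Q$ over finitely many unmarked skeletons. This proves the first assertion of Theorem \ref{thm:knots}.

\section{The Enumeration}\label{sec:count}

Put $\rho=3-2\sqrt2$ and $X=\sqrt{1-x/\rho}$. The only singularity of $S$ in $|x|\le\rho$ is $\rho$. There, for $r\ge1$,
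\begin{equation}\label{eq:sing}
S(x)=\sqrt2-1-c_0X+O(X^2),\qquad S^{(r)}(x)\sim c_rX^{-(2r-1)},
\end{equation}
with all $c_r>0$. On this disk $|S(x)|\le\sqrt2-1<1$. Hence, for $Q$ as in Proposition \ref{prop:rational}, the function $Q(S(x))$ has no new singularity in the disk, and tends to a positive limit at $\rho$.

Singularity analysis \cite[Chapter VI]{FS} therefore applies to all the algebraic functions below. A leading term $X^{-e}$ with $e>0$ gives coefficients asymptotic to $n^{e/2-1}\rho^{-n}/\Gamma(e/2)$.

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Take a variable $w_J$ for each prime knot $J$. Weight a cycle by $x^{n-1}$ times the product of the $w_J$ over the prime factors of its knot, and let $T$ be the total weight of all cycles.

A substitution is a cycle exactly when all its ingredients are. By Lemmas \ref{lem:sum} and \ref{lem:decomp} and Proposition \ref{prop:prime}, the cycles of simple type have total weight $\sum_Jw_JP_J(T)$. Proposition \ref{prop:tree} then gives
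\[T=S(y),\qquad y=x+\Phi(y),\qquad \Phi(y)=\sum_Jw_JP_J(S(y)).\]
Lagrange's reversion formula says that
\[T=S(x)+\sum_{p\ge1}\frac1{p!}\Bigl(\frac d{dx}\Bigr)^{p-1}\bigl(S'(x)\Phi(x)^p\bigr).\]
Put $F=\prod_iP_{K_i}^{m_i}/m_i!$ and $N=n+p-2$. Extracting the coefficient of $x^{n-1}\prod_i w_{K_i}^{m_i}$ gives
\begin{equation}\label{eq:coef}
a_n(K)=\frac{N!}{(n-1)!}\,[x^N]\,S'(x)F(S(x)),
\end{equation}
which also holds for $p=0$. Write this coefficient as a residue and substitute $t=S(x)$, so that $x=t(1-t)/(1+t)$. The result is \eqref{eq:exact}.

If $K$ occurs then $F\ne0$, so $F(\sqrt2-1)>0$. By \eqref{eq:sing},
\[[x^N]\,S'(x)F(S(x))\sim F(\sqrt2-1)(N+1)S_{N+1}\sim F(\sqrt2-1)\,n\rho^{-p}S_{n-1}.\]
Since $N!/(n-1)!\sim n^{p-1}$, this gives \eqref{eq:asym}.
\end{proof}

For links we must also remember the components along which the factors are attached.

\begin{prop}\label{prop:nonsplit}
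Let $L$ be nonsplit and not the unknot. Then $L$ occurs if and only if all its prime factors do. In that case $A_L\in\mathbb Q(x,S(x))$, and $A_L(x)\sim c\,X^{-(2p(L)-j(L))}$ as $x\to\rho$, for some $c>0$.
\end{prop}

\begin{proof}
We assign to each connected nonseparable $\sigma$ a plane tree, its \emph{shape}. Write $\sigma=\gamma[\beta_1,\dots,\beta_m]$ as in Proposition \ref{prop:tree}. The top of the tree is a \emph{separable vertex}. Its children are \emph{simple vertices}, one for each $\beta_i$ of simple type, in order. If $\beta_i=\alpha[\delta_1,\dots,\delta_k]$, mark the points $q$ of $\alpha$ for which $\delta_q$ is not separable. Label the simple vertex by the skeleton of the marked $\alpha$, and hang the shapes of these $\delta_q$ below it, in order.

By Lemma \ref{lem:sum}, the shape determines $L(\sigma)$. By Proposition \ref{prop:prime}, the simple vertices give its prime factors, and so these factors occur. A shape for $L$ has $p=p(L)$ simple vertices, each with fewer than $p$ marks. By Proposition \ref{prop:rational}, $L$ has only finitely many shapes.

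To build a permutation of a given shape we make independent choices at the vertices. At a separable vertex with $r\ge1$ children, we choose $\gamma$ and $r$ of its non-root points. At a simple vertex, we choose a marked simple permutation with the prescribed skeleton, and a separable permutation for each unmarked non-root point. The generating function of the shape is therefore
\[\prod_{\text{separable vertices}}\frac{S^{(r)}(x)}{r!}\prod_{\text{simple vertices}}Q(S(x)).\]
It lies in $\mathbb Q(x,S(x))$. The numbers $r$ sum to $p$. By \eqref{eq:sing}, the product is asymptotic to a positive multiple of $X^{-(2p-u)}$, where $u$ is the number of separable vertices. It remains to show that, if all prime factors of $L$ occur, then $L$ has a shape and the least value of $u$ is $j(L)$.

Each separable vertex contributes to a single component of $L$. The vertices contributing to a given component form a subtree. For a junction, this subtree contains two simple vertices by Lemma \ref{lem:junction}, and so it contains a separable vertex. Since also $u\ge1$, we have $u\ge j(L)$.

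A prime link that occurs is the link of a simple permutation, since its shapes have one simple vertex. This settles the case of prime $L$, with $u=1$. Otherwise, fix a prime decomposition of $L$. Form the tree whose vertices are the factors and the junctions, with a factor adjacent to each junction to which it contributes. Put a junction at the top.

For each factor choose a simple permutation with that link. Rotate it so that its root lies on the junction above it; rotation preserves simplicity and the link. Mark one point on each junction below it. Taking the junctions as separable vertices gives a shape for $L$ with $u=j(L)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:links} and \ref{thm:which}(a)]
A derangement decomposes uniquely into connected permutations carried by the parts of a noncrossing partition \cite{Callan}. Their links are the pieces of $L(\sigma)$, because the square around a stabilized interval is disjoint from the rest of the diagram. With Proposition \ref{prop:nonsplit}, this gives the first claim of Theorem \ref{thm:which}(a). The second follows by taking the unmarked skeleton of a simple permutation.

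Now we argue as Cornwell and McNew \cite{CM1} did for unlinks. Weight each piece $M$ by a variable $v_M$, and let $G$ count all derangements by length, including the empty one. After each point of the part containing $1$ we may insert any derangement, so $G=1+\sum_Mv_MA_M(xG)$. Lagrange inversion gives
\begin{equation}\label{eq:split}
[x^n]\,G=\frac1{n+1}[z^n]\Bigl(1+\sum_Mv_MA_M(z)\Bigr)^{n+1}.
\end{equation}
If $L$ has $k_M$ pieces of type $M$, and $k=k(L)$ pieces in all, it follows that
\[a_n(L)=n(n-1)\cdots(n-k+2)\,[z^n]\prod_M\frac{A_M(z)^{k_M}}{k_M!}.\]
The field $\mathbb Q(x,S(x))$ is closed under $x\,d/dx$, so it contains $A_L$.

An unknotted piece has $A_M=xS(x)$, which is finite and positive at $\rho$. If $L$ occurs and is not an unlink, Proposition \ref{prop:nonsplit} shows that the product has leading term a positive multiple of $X^{-(2p(L)-j(L))}$, and $2p(L)-j(L)\ge1$. For an unlink, its first singular term is a negative multiple of $X$. In both cases its coefficients are asymptotic to a positive multiple of $n^{p(L)-j(L)/2-1}\rho^{-n}$. The prefactor supplies $n^{k-1}$.
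\end{proof}

\section{Further Results}\label{sec:further}

\subsection{The Hopf link and the trefoil}

\begin{prop}\label{prop:trefoil}
The only prime links with $b\le2$ that occur are the negative Hopf link $H$ and the left-handed trefoil $3_1$. We have
\[P_H(t)=\frac{t^3(1+t^2)}{1-t^2},\qquad P_{3_1}(t)=\frac{2t^4(1+t^2-t^3)}{(1-t)^3}.\]
\end{prop}

\begin{proof}
We list the simple words with $b\le2$, weighted by length. By Proposition \ref{prop:prime} they have two or three circles.

By $(\dagger)$, no idle letter follows $\sO$, and the run after a $\sU$ or an $\sL$ is determined by its length. We write $[\text{any}]$, $[\text{even}]$ and $[\text{odd}]$ for such runs, with weights $1/(1-t)$, $1/(1-t^2)$ and $t/(1-t^2)$. Moreover $\sC_{00}$ can only follow a $\sC$, and $\sC_{0j}$ can only follow a $\sC$ or an $\sL$, and symmetrically.

\textbf{Two circles.} The word is $\sO\sO\,W\,\sC_{00}$, with a crossing on each side. With two crossings the link is $H$, and $W$ is one of
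\begin{equation}\label{eq:hopf}
\sC_{11},\qquad\sU_1\run{odd}\sC_{01},\qquad\sL_1\run{odd}\sC_{10}.
\end{equation}
These words have total weight $t^4(1+t^2)/(1-t^2)=tP_H$. With three crossings the link is $3_1$. Up to exchanging the sides, $W$ is one of
\begin{gather*}
\sU_1\run{any}\sC_{11},\qquad \sU_1\run{any}\sL_1\run{odd}\sC_{10},\\
\sL_1\run{any}\sL_1\run{odd}\sC_{10},\qquad\sL_1\run{any}\sU_1\run{even}\sC_{10}.
\end{gather*}
These contribute $\dfrac{2t^5}{1-t}+\dfrac{2t^6(1+2t)}{(1-t)(1-t^2)}$.

\textbf{Three circles.} The circles are nested. The middle circle $\Gamma$ has one outer crossing on each half, and two crossings with its child $E$. By Lemma \ref{lem:gaps} the two kinds alternate around $\Gamma$. The diagram is then the closed braid $(s_1s_2)^{-2}$, where the $s_i$ are the standard generators, and this is $3_1$.

Suppose $E$ meets only the upper half. Then its span reads $\sO\sU_1\run{even}\sC_{20}$. The lower outer crossing comes either from a beginning $\sO\sO\sL_1\run{any}$, or from an ending $\sC_{01}\sC_{00}$. In the latter case the run before $\sC_{01}$ is empty or ends in $\sL_0$, and has weight $1/(1-t)$. With the symmetric case, these words contribute
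\[2t^6\cdot\frac t{1-t^2}\cdot\frac{t+1}{1-t}=\frac{2t^7}{(1-t)^2}.\]

Suppose $E$ meets both halves. Up to symmetry, the upper outer crossing is in the left gap and the lower one is in the right gap. The lower one comes from an ending $\sC_{01}\sC_{00}$ as before. The span of $E$ is $\sO$ followed by a word from \eqref{eq:hopf}. The upper outer crossing comes either from a beginning $\sO\sO\sU_1\run{any}$, or from raising the upper subscript $1$ in \eqref{eq:hopf} to $2$. These words contribute
\[2t^6\cdot\frac1{1-t}\cdot\frac{1+t^2}{1-t^2}\cdot\Bigl(\frac t{1-t}+1\Bigr).\]

All the listed words are simple by Lemma \ref{lem:short}. The trefoil contributions sum to $2t^5(1+t^2-t^3)/(1-t)^3$.
\end{proof}

\begin{corollary}
Fix $g\ge0$. The number of cycles of length $n$ whose knot has genus $g$ is asymptotic to
\[\frac1{g!}\Bigl(\bigl(4-\tfrac3{\sqrt2}\bigr)n\Bigr)^gS_{n-1}.\]
The proportion of them giving the connected sum of $g$ trefoils tends to $1$.
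\end{corollary}

\begin{proof}
Only finitely many knots of genus $g$ occur, by Theorem \ref{thm:which}(a). The sum of $g$ trefoils is the only one with $g$ prime factors, and the others have fewer. Apply \eqref{eq:asym} with $\lambda_{3_1}=4-3/\sqrt2$.
\end{proof}

\subsection{The Diaconis--Graham inequality} The \emph{discrepancy} of a permutation of length $n$ is
\[\sum_i|\sigma(i)-i|-\operatorname{inv}(\sigma)-n+\operatorname{cyc}(\sigma).\]
It is nonnegative by \cite{DG}. By \cite{CM2} it equals $\operatorname{cyc}(\sigma)-\chi(L(\sigma))$, where a fixed point counts as a split unknot. Hence it is even and additive over pieces. Let $N_d(n)$ be the number of permutations with discrepancy $2d$. The numbers $N_0(n)$ are known from \cite{CM1,Woo}.

\begin{corollary}
There is a constant $\nu>0$ such that $N_d(n)\sim N_0(n)(\nu n)^d/d!$ for each fixed $d$.
\end{corollary}

\begin{proof}
Let $B_e(z)$ count by length the connected permutations of discrepancy $2e$, including the single fixed point when $e=0$. Their links have $b\le2e$, so only finitely many links are involved, and $B_e$ converges for $|z|<\rho$. We have $B_0=z+zS(z)$ and $B_1=A_H+A_{3_1}$. Put $\varphi=1+B_0$. As in \eqref{eq:split},
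\[N_d(n)=\frac1{n+1}\sum_{k=0}^d\binom{n+1}{k}[z^nw^d]\,\varphi^{\,n+1-k}\Bigl(\sum_{e\ge1}B_ew^e\Bigr)^k.\]
The saddle point equation $z\varphi'=\varphi$ reads $z^2S'(z)=1$. It has a root $z_0\in(0,\rho)$, since $S'$ is unbounded there. By the saddle point estimate for large powers \cite[Theorem VIII.8]{FS}, the $k$th term is $O(n^kN_0(n))$. The term $k=d$ has the stated asymptotics, with $\nu=B_1(z_0)/\varphi(z_0)$.
\end{proof}

\subsection{Positive braids} To prove Theorem \ref{thm:which}(b), we first bound the zeros of the Alexander polynomial $\Delta$ of a positive braid knot.

\begin{lemma}\label{lem:burau}
If a knot $K$ is the closure of a positive braid, then $\Delta_K(t)\ne0$ for $0<|t|<3-2\sqrt2$.
\end{lemma}

\begin{proof}
Let the braid have $m\ge2$ strands, and let $B$ be its reduced Burau matrix. Up to a unit, $\det(I-B)=(1+t+\dots+t^{m-1})\Delta_K(t)$ \cite[Theorem 3.11]{Birman}. The generator $s_i$ acts on $\mathbb C^{m-1}$ by replacing $x_i$ with $tx_{i-1}-tx_i+x_{i+1}$, where $x_0=x_m=0$. In the coordinates $y_i=t^{-i/2}x_i$, it replaces $y_i$ with
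\[t^{1/2}(y_{i-1}+y_{i+1})-ty_i.\]
Our hypothesis says that $\theta=2|t|^{1/2}+|t|<1$. Start from a vector with all $|y_i|\le1$. These bounds persist, and $|y_i|\le\theta$ from the first application of $s_i$ onward. Every generator appears in the braid, since $K$ is a knot. So $B$ is a strict contraction and $\det(I-B)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}(b)]
Consider the word
\[\sO\,\sO\,\sU_1\,(\sO\,\sL_1\,\sC_{11})^k\,\sC_{11}\,\sC_{00}.\]
It encodes the cycle
\[(1,\,3,\,6,\,4,\,9,\,7,\,\dots,\,3k+3,\,3k+1,\,3k+5,\,3k+2,\,\dots,\,8,\,5,\,2,\,3k+4).\]
Let $K_k$ be the mirror image of its knot, so that all crossings are positive. We compute its Conway polynomial from $\nabla_+=\nabla_-+z\nabla_0$.

Each factor $\sO\sL_1\sC_{11}$ is a tangle on the two strands at level 2. Let $\mathbf 1$ be the trivial tangle, and let $Y=\sC_{00}\sO$ be the tangle that closes these strands and reopens them. Switching one of the two lower crossings of $\sO\sL_1\sC_{11}$ gives $\mathbf 1$, and smoothing it gives the clasp $\sO\sC_{11}$. Switching a crossing of the clasp gives $Y$, and smoothing it gives $\mathbf 1$. So each factor evaluates to $(1+z^2)\mathbf 1+zY$.

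Two copies of $Y$ create a split circle, so $Y^2=0$. Replacing the product of the $k$ factors by $\mathbf 1$ gives a trefoil, with $\nabla=1+z^2$. Replacing it by $Y$ gives a Hopf link, with $\nabla=z$. Hence
\[\nabla_{K_k}(z)=(1+z^2)^{k-1}\bigl((1+z^2)^2+kz^2\bigr).\]
The last factor equals $49-8k$ at $z^2=-8$, so for $k\ge7$ it has a zero with $z^2<-8$. Since $z^2=t-2+t^{-1}$, the Alexander polynomial has a real zero with $t+t^{-1}<-6$ and $|t|<1$. For this zero, $|t|<3-2\sqrt2$.

By Lemma \ref{lem:burau}, neither $K_k$ nor its mirror image is a positive braid knot when $k\ge7$. These knots are distinct, because their Conway polynomials have different degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}(c)]
The closure of $(s_1s_2s_5s_4s_3^2)^3$ has six components. They can be named $A_1,A_2,A_3,B_1,B_2,B_3$ so that the pairs with nonzero linking number are the pairs of $A$'s, the pairs of $B$'s, and the pairs $A_i,B_i$. Suppose a derangement has these linking numbers. Place $[n]$ on a circle, and identify each component with the support of its cycle.

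Two supports \emph{interlace} if they do not lie in disjoint arcs of the circle. Apply Proposition \ref{prop:known} to the restriction of the derangement to two of its cycles. It shows that they have nonzero linking number exactly when they interlace.

For $\{i,j,k\}=\{1,2,3\}$, the sets $B_j$ and $B_k$ interlace each other but not $A_i$. So they lie in the same open arc between consecutive points of $A_i$. Let $\hat A_i$ be the complement of that arc, and define $\hat B_j$ in the same way. For $i\ne j$, the arc $\hat A_i$ contains $A_i$ and misses $B_j$, so it misses $\hat B_j$. All other pairs of these six arcs intersect, because they contain interlacing sets.

The intersection graph of $\hat A_1,\hat A_2,\hat B_2,\hat B_1$ is thus a 4-cycle. This is impossible for intervals of a line, so these four arcs cover the circle. But a point of $\hat A_3\cap\hat B_3$ lies in none of them, a contradiction.
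\end{proof}

For links, then, neither of the two classes contains the other. We do not know whether every positive braid \emph{knot} is diagonal.

\begin{thebibliography}{99}

\bibitem{AA} M. H. Albert and M. D. Atkinson, \emph{Simple permutations and pattern restricted permutations}, Discrete Math. \textbf{300} (2005), 1--15.

\bibitem{AJMV} J. Arndt, M. Jansen, P. McBurney and K. Vance, \emph{Diagonal knots and the tau invariant}, Bull. Aust. Math. Soc. \textbf{112} (2025), 380--386.

\bibitem{BOS} M. Baiesi, E. Orlandini and A. L. Stella, \emph{The entropic cost to tie a knot}, arXiv:1003.5134.

\bibitem{Beaton} N. R. Beaton, K. Ishihara, M. Atapour, J. W. Eng, M. Vazquez, K. Shimokawa and C. E. Soteros, \emph{Entanglement statistics of polymers in a lattice tube and unknotting of 4-plats}, arXiv:2204.06186.

\bibitem{BT} Y. Berman and B. E. Tenner, \emph{Pattern-functions, statistics, and shallow permutations}, arXiv:2110.11146.

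\bibitem{Biane} P. Biane, \emph{Permutations suivant le type d'exc\'edance et le nombre d'inversions et interpr\'etation combinatoire d'une fraction continue de Heine}, European J. Combin. \textbf{14} (1993), 277--284.

\bibitem{Birman} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud. 82, Princeton University Press, 1974.

\bibitem{Callan} D. Callan, \emph{Counting stabilized-interval-free permutations}, J. Integer Seq. \textbf{7} (2004), Article 04.1.8.

\bibitem{CM1} C. Cornwell and N. McNew, \emph{Unknotted cycles}, Electron. J. Combin. \textbf{29} (2022), no.~3, P3.50.

\bibitem{CM2} C. Cornwell and N. McNew, \emph{Links and the Diaconis--Graham inequality}, arXiv:2404.16755.

\bibitem{DG} P. Diaconis and R. L. Graham, \emph{Spearman's footrule as a measure of disarray}, J. Roy. Statist. Soc. Ser. B \textbf{39} (1977), 262--268.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

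\bibitem{GL} P. Galashin and T. Lam, \emph{Plabic links, quivers, and skein relations}, arXiv:2208.01175.

\bibitem{Has} Y. Hashizume, \emph{On the uniqueness of the decomposition of a link}, Osaka Math. J. \textbf{10} (1958), 283--300.

\bibitem{Kub} H. Kubota, \emph{Combinatorial knot Floer homology and tangle decompositions}, arXiv:2502.02939.

\bibitem{OTJW} E. Orlandini, M. C. Tesi, E. J. Janse van Rensburg and S. G. Whittington, \emph{Asymptotics of knotted lattice polygons}, J. Phys. A \textbf{31} (1998), 5953--5967.

\bibitem{Oz} M. Ozawa, \emph{Closed incompressible surfaces in the complements of positive knots}, Comment. Math. Helv. \textbf{77} (2002), 235--243.

\bibitem{QR} J. Quail and P. Rombach, \emph{Positroid envelopes and graphic positroids}, arXiv:2402.17841.

\bibitem{Sch} H. Schubert, \emph{Die eindeutige Zerlegbarkeit eines Knotens in Primknoten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949), 57--104.

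\bibitem{Woo} A. Woo, \emph{The shallow permutations are the unlinked permutations}, arXiv:2201.12949.

\end{thebibliography}

\end{document}
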